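\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{array}
\usepackage{geometry}
\title{A Single Family of Origami Tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\startproof{{\bf {\medskip}{\noindent}Proof: }}
\def\endproof{$\spadesuit$ \newline}
\def\C{\mbox{\boldmath{$C$}}}
\def\R{\mbox{\boldmath{$R$}}}
\def\Z{\mbox{\boldmath{$Z$}}}
\def\T{{\cal T}}
\def\M{{\cal M}}
\def\ul{\underline}

\begin{document}
\maketitle

\begin{abstract}
Doyle, Lander, Schwartz and Trettel realize all flat tori as $8$-vertex
origami tori of one combinatorial type. They use two continuous families
and ask whether one is enough. We prove that one continuous family of
that type realizes every flat torus except the hexagonal one. After
subdividing one edge, we get a continuous family of $9$-vertex origami
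tori which realizes every flat torus. The proofs need no computer.
\end{abstract}

\section{Introduction}

\subsection{The Main Results}

For $\zeta=x+iy$ with $y>0$, let $T_\zeta=\C/(\Z+\Z\zeta)$. An
{\it origami torus\/} of modulus $\zeta$ is an embedding of $T_\zeta$ in
$\R^3$ which is an affine isometry on each triangle of some triangulation.
Up to scaling and isometry, flat tori are parametrized by
\[
\M=\{\zeta:\ 0\le x\le 1/2,\ |\zeta|\ge1\}.
\]
The corner $\rho=e^{i\pi/3}$ is the hexagonal torus. A {\it family over\/}
$U\subset\M$ assigns to each point of $U$ an origami torus of that shape,
with a fixed combinatorial type and with vertices that depend continuously
on the point.

Let $\T_8$ be the $8$-vertex triangulation with degree sequence $46666677$.
We list its triangles in (\ref{tri}). The Universality Theorem of Doyle,
Lander, Schwartz and Trettel [{\bf DLST\/}] says that every flat torus is
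realized with type $\T_8$. Their proof gives one family over the part
$x\le1/6$ of $\M$ and another over the part $x\ge1/6$, and they leave
open whether one family can do the whole job. We show that one family
can do all of it but a point.

\begin{theorem}[One Family]
\label{one}
There is a family of origami tori of type $\T_8$ over $\M-\{\rho\}$.
It extends continuously to $\rho$, where its value is a hexagonal torus
folded flat into the plane.
\end{theorem}

The number $8$ cannot be lowered, by [{\bf S\/}]. Together with the
hexagonal torus of type $\T_8$ from [{\bf L\/}], Theorem \ref{one}
contains the Universality Theorem: the second family shrinks to one torus.

Let $\T_9$ be the triangulation obtained from $\T_8$ by putting a new
vertex on the edge $56$ and joining it to the two opposite vertices.

\begin{theorem}[Nine Vertex]
\label{nine}
There is a family of origami tori of type $\T_9$ over all of $\M$.
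\end{theorem}

The ideal statement would be a family of type $\T_8$ over all of $\M$.
We have neither proved nor disproved it. Theorem \ref{one} misses it by
one point, and Theorem \ref{nine} misses it by one vertex.

\subsection{History and Context}

\noindent $\bullet$ Burago and Zalgaller [{\bf BZ\/}] prove in 1995 that
every flat torus is realized by an origami torus. Lazarus and Tallerie
[{\bf LT\/}] later achieve this with one triangulation, on $1217$ vertices.

\medskip
\noindent $\bullet$ In 2025, Schwartz [{\bf S\/}] proves that the least
number of vertices of an origami torus is $8$.

\medskip
\noindent $\bullet$ In 2025, Doyle and Schwartz [{\bf DS\/}] find a path
connected set of $8$-vertex origami tori, on the $6$-regular triangulation,
which realizes all of $\M$ except the rays $x=0$ and $x=1/2$. As far as we
know, this was the widest reach of one connected set of $8$-vertex examples.

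\medskip
\noindent $\bullet$ In 2026, Lander [{\bf L\/}] realizes the square and
hexagonal tori with $8$ vertices, and then [{\bf DLST\/}] proves the
Universality Theorem.

\medskip
We owe a good deal to these papers. The method of folding a torus flat,
lifting it, and correcting it comes from [{\bf DS\/}], [{\bf L\/}] and
[{\bf DLST\/}]. The flattened tori in \S\ref{flat} are those of
[{\bf DLST\/}] in new coordinates, and the very large heights in that paper
suggested sending vertices to infinity. Testing a Jacobian by equilibrium
stresses is standard in rigidity theory [{\bf G\/}], and ordering faces in
layers is standard in the theory of flat folding [{\bf DO\/}].

\subsection{Proof Strategy and Organization}

The flattened tori have parameters $u,k,l$ with $x=1/2-(k-u)-l$ and $l>0$.
Our lifts need $k>u$, so they never reach the line $x=1/2$. Compare
[{\bf DLST\/}, Remark 3.3]. This line contains a whole side of $\M$.
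However, the inversion $\zeta\mapsto1/\overline\zeta$ preserves the shape of
$T_\zeta$ and carries $\M$ to
\[
\Delta=\{\zeta:\ x\ge0,\ |\zeta|\le1,\ |\zeta-1|\ge1\},
\]
which meets the line only at $\rho$. So we work over $\Delta$. After some
preliminaries in \S\ref{produce}, we go in three steps.

\medskip
\noindent{\bf Step 1:\/} In \S\ref{flat} we choose a flattened torus for
each point of $\Delta$.

\medskip
\noindent{\bf Step 2:\/} In \S\ref{lift} we show that an embedded lift exists
as soon as seven of the flattened vertices have a certain order type.

\medskip
\noindent{\bf Step 3:\/} In \S\ref{family} we show that the lift can be
corrected to an isometry. This proves Theorem \ref{one}.

\medskip
In \S\ref{hex} we prove Theorem \ref{nine} by making a detour near $\rho$
through tori which are not flattened.

\section{Producing Origami Tori}
\label{produce}

\subsection{The Edge Equations}

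Put $e=(1,0)$ and $\tau=(x,y)$. Given $w_0,\ldots,w_7\in\R^2$, abbreviate
$w_j$, $w_j+e$, $w_j-\tau$, $w_j+e-\tau$ as $j$, $j'$, $\ul j$, $\ul j'$.
The triangles of $\T_8$ come in three groups.
\begin{equation}
\label{tri}
\begin{array}{ll}
\text{front:} & 012,\ \ 152,\ \ 145,\ \ 174,\\[2pt]
\text{back:} & 167,\ \ 2'76,\ \ 2'5'7,\\[2pt]
\text{inner:} & 031,\ \ 136,\ \ 02\ul4,\ \ 0\ul43,\ \ 2'6\ul4',\ \
 \ul4'6\ul5',\ \ 3\ul5'6,\ \ 3\,\ul7\,\ul5',\ \ 3\,\ul4\,\ul7.
\end{array}
\end{equation}
If all of them are positively oriented, they triangulate $T_\zeta$. Indeed,
they define a branched covering of $T_\zeta$ by a torus. This is unbranched by
Euler characteristic, and it has degree one because the loops $162$ and
$173$ go to $e$ and $\tau$.

Now place vertex $j$ at $(p_j,z_j)\in\R^2\times\R$. For an edge from $i$ to
$j$, let $v_{ij}=(W,P)\in\R^4$, where $W$ is the edge vector read from
(\ref{tri}) and $P=p_j-p_i$. Let $\langle\,,\rangle$ be the bilinear form
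with $\langle v,v\rangle=|W|^2-|P|^2$. The map to $\R^3$ is isometric on all
triangles exactly when the {\it edge equations\/}
\[
\langle v_{ij},v_{ij}\rangle=(z_i-z_j)^2
\]
hold. We call $(w,p,z)$ a {\it solution\/} if these hold and the triangles
(\ref{tri}) are positively oriented. An embedded solution is an origami torus
of modulus $\zeta$.

A solution is {\it regular\/} if the differential of the edge equations with
respect to $(w,p)$ is onto. A {\it stress\/} is a choice of numbers
$\omega_{ij}=\omega_{ji}$ on the edges such that
$\sum_j\omega_{ij}v_{ij}=0$ at each vertex $i$. Stresses are the linear
relations among the rows of the differential, so a solution is regular exactly
when its only stress is $0$.

\subsection{Correcting and Embedding}

\begin{lemma}[Correction]
\label{correct}
Let $E(\pi,V)\in\R^m$ be smooth in $V$, with $E$ and its $V$-derivatives
jointly continuous in $V$ and a parameter $\pi$. Let $V_0(\pi)$ be continuous.
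Suppose that for $\pi$ in a set $K$ we have $E(\pi,V_0)=0$ and $\partial_VE$
is onto at $V_0$. Then near $K$ there is a continuous $V(\pi)$ with
$E(\pi,V)=0$ and, locally uniformly, $|V-V_0|=O(|E(\pi,V_0)|)$.
\end{lemma}

\startproof
Let $D=\partial_VE(\pi,V_0)$ and $L=D^{\top}(DD^{\top})^{-1}$. For $\pi$ near
$K$, the map $H\mapsto H-E(\pi,V_0+LH)$ contracts a small ball about $0$.
Use its unique fixed point and set $V=V_0+LH$.
\endproof

\begin{lemma}
\label{disjoint}
A map from a simplicial complex to $\R^3$, affine on each simplex, is
injective if and only if simplices with no common vertex have disjoint images.
\end{lemma}

\startproof
Suppose two distinct points have the same image. Subtract their barycentric
coordinates and normalize the positive and negative parts of the difference.
This gives two points with the same image in simplices with no common vertex.
The converse is clear.
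\endproof

In particular embeddedness is an open condition. It is also unchanged when all
heights are multiplied by the same positive number.

\section{The Flattened Tori}
\label{flat}

\subsection{The Formulas}

The parameters are $x,y,d,l,\lambda$. Define
\[
\begin{gathered}
u=\frac{x+l-d}{2},\qquad k=\frac12-u-d,\qquad a=k+d,\qquad c=u+d,\\
b=d+l,\qquad \mu=1-\lambda,\qquad R=y^2+b^2.
\end{gathered}
\]
Note that $4ac=4uk+2d$ and $x=1/2-(k-u)-l$. Write $[X,S]$ for the point
$(X,(S+2bX)/(2y))$. This change of coordinates is linear and preserves
orientation and the vertical direction. Put
\[
\begin{aligned}
p_0&=[0,\,0], & p_1&=[u,\,4uk/\lambda], & p_2&=[-a,\,4ac], &
p_3&=[-k-b\lambda,\,\lambda R],\\
p_4&=[u-l,\,R], & p_5&=[-a,\,R], & p_6&=[u-k,\,0], &
p_7&=[u,\,R-2l/\mu].
\end{aligned}
\]
Let $w_j=p_j$ for $j\ne3,6$, and
\[
w_3=p_3+(2k+b\lambda,\,-\lambda y),\qquad w_6=p_6+(2k,0).
\]
We call the parameters {\it admissible\/} if
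\begin{equation}
\label{adm}
0<u<k,\quad 0<l<\frac12,\quad d>0,\quad 0<\lambda<\frac db,\quad
\lambda R-4ac>\frac{R\,(d-b\lambda)}{1/2-l}.
\end{equation}
We say that $p_0,\ldots,p_6$ are in {\it standard position\/} if
$2,6,0,1,4,5$ is a strictly convex counterclockwise hexagon and $p_3$ lies
inside the triangle bounded by the lines $25$, $24$, $56$.

For $v=((\xi,\eta),(X,Y))\in\R^4$, we use the coordinates
\[
\alpha=\xi+X,\qquad \beta=\xi-X,\qquad h=(Y-\eta)/y,\qquad g=y(Y+\eta).
\]
Then $\langle v,v\rangle=\alpha\beta-gh$. Call $v$ a {\it front vector\/} if
$h=\beta=0$ and a {\it back vector\/} if $h=\alpha=0$.

\begin{lemma}
\label{sol}
For admissible parameters, $p_0,\ldots,p_6$ are in standard position and
$(w,p,0)$ is a solution.
\end{lemma}

\startproof
{\it Position.} We have $\lambda R>4ac$. Also $\mu>l/b$, so
$2l/\mu<2b<2d/\lambda$ and
\[
2l/\mu+4uk/\lambda<4ac/\lambda<R.
\]
Thus $p_7$ is directly above $p_1$. In bracket coordinates, the sides of the
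hexagon point down-right, right, up-right, up-left, left, and down. So it is
strictly convex. The point $p_3$ lies $d-b\lambda>0$ to the right of the line
$25$, and $u\mu+l\lambda>0$ to the left of the line $56$. The last inequality
in (\ref{adm}) puts it above the line $24$.

{\it Edge equations.} On the front triangles $w=p$. On the back triangles,
reflection in the vertical line through $p_1$ carries $w$ to $p$. So these
edges give front and back vectors, which are null. For each of the ten
remaining {\it inner edges\/}, substitution gives $h\ne0$ and
$(\alpha,\beta,g)=h\cdot(A,B,AB)$, with $A,B$ as follows.
\begin{equation}
\label{AB}
\begin{array}{c|cc@{\qquad}c|cc}
 & A & B & & A & B\\ \hline
03 & -b & b+2k/\lambda & 46 & 2a-b & b\\
13 & -b-2u/\lambda & b+2k/\lambda & 56 & -x & b\\
36 & -b-2u/\lambda & b & 35 & 2l/\mu-b & b\\
04 & -b & -x & 37 & 2l/\mu-b & b-1/\mu\\
24 & 2a-b & -x & 34 & -b & b-1/\mu
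\end{array}
\end{equation}
So these vectors are null too. (This recovers [{\bf DLST\/}, Lemma 3.1].)

{\it Orientation.} By the first paragraph, the $p$-triangles are
counterclockwise in front and clockwise in back. So the corresponding
$w$-triangles are positive. To a vertex of an inner triangle, with
$w=(\xi,\eta)$ and $p=(X,Y)$, assign the level $h=(Y-\eta)/y$. The vertices
$2,0,1,6,2'$ have level $0$ and
\[
\xi=-a<0<u<u+k<1-a.
\]
The vertices $\ul4,\ul7,\ul5',\ul4'$ have level $1$ and
\[
\xi=-c<l-c<1/2+l-c<1-c.
\]
Vertex $3$ has $(\xi,h)=(k,\lambda)$, which is to the right of the edge
$0\ul4$ and to the left of $6\ul5'$. Hence, drawn in the $(\xi,h)$-plane, the
inner triangles are all clockwise and tile one period of a strip. On each one
we have $d\xi^2+d\eta^2=dX^2+dY^2$. As $h$ increases with $\xi$ fixed,
$Y-\eta$ increases and $|dY|\le|d\eta|$, so $\eta$ decreases. Therefore the
inner $w$-triangles are positive.
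\endproof

Suppose we allow $k=u$ or $l=0$ in (\ref{adm}). The same proof applies, with two
changes. When $k=u$ we have $p_0=p_6$. When $l=0$, vertices $4$ and $7$
coincide, in both $w$ and $p$, and the triangles $174$ and $347$ collapse.

\subsection{One Choice for Each Shape}

For $\zeta\in\Delta$ define
\begin{equation}
\label{section}
d=\frac{x^2+y^2-x}{10},\qquad l=\frac{2d^2(1-2x)}{x+d},\qquad
\lambda=\frac{99\,d}{100\,b}.
\end{equation}

\begin{lemma}
\label{choice}
These parameters are admissible on $\Delta-\{\rho\}$. At $\rho$ we have
$l=0$ and $k=u$, and the other inequalities in (\ref{adm}) hold.
\end{lemma}

\startproof
On $\Delta$ we have $0\le x\le|\zeta|^2/2\le1/2$, with $x=1/2$ only at $\rho$.
Hence $y^2/20\le d\le1/10$. This gives $0\le l\le2d$, $b\le3d$ and
$R\le21d$. Next,
\[
2u=\frac{x^2+d^2-4xd^2}{x+d}>0,\qquad
k-u=\Bigl(\frac12-x\Bigr)\Bigl(1-\frac{4d^2}{x+d}\Bigr).
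\]
So $l$ and $k-u$ are positive except at $\rho$, where they vanish.

Since $2u\le x+d$ and $2k\le1-x$, we have $4uk\le x(1-x)+d$ and
$4ukl/d\le2d$. Therefore
\[
\frac{4ac\,b}{d}=4uk+\frac{4ukl}{d}+2b\le x(1-x)+9d=y^2-d\le R-d.
\]
It follows that
\[
\lambda R-4ac=\frac db\Bigl(\frac{99R}{100}-\frac{4ac\,b}{d}\Bigr)
\ge\frac13\Bigl(d-\frac{21d}{100}\Bigr)>\frac d4.
\]
On the other hand $R\le2.1$, $d-b\lambda=d/100$ and $1/2-l\ge0.3$. So the
right side of the last inequality in (\ref{adm}) is at most $0.07d$.
\endproof

\section{The Lifting Property}
\label{lift}

Throughout this section $p_0,\ldots,p_6$ are in standard position. The
{\it core\/} is the union of the ten triangles which do not contain $7$.
We arrange them in layers, from top to bottom:
\[
136\ >\ 031\ >\ 043\ >\ \{356,\,465\}\ >\ 264\ >\ 024\ >\ \{012,\,152,\,145\}.
\]
Triangles in one layer do not overlap in the plane. The only vertex lying in
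a triangle not its own is $p_3$, in $152$. The edges cross just as they would
if the points were in convex position in the order $2,6,0,1,4,5,3$, except
that $25$ crosses nothing. Here are the $25$ crossings.
\begin{equation}
\label{cross}
\begin{array}{l@{\qquad}l@{\qquad}l}
16:\ 02,03,04 & 04:\ 12,15 & 46:\ 02,12,15\\
13:\ 04,24,46,56 & 34:\ 15,56 & 56:\ 02,12,24\\
03:\ 12,24,46,56 & 36:\ 02,12,24 & 24:\ 15
\end{array}
\end{equation}
In each case, every core triangle on the left edge is in a higher layer than
every core triangle on the right edge. We call heights $z_0,\ldots,z_6$
{\it good\/} if each left edge passes strictly over its right edges and
vertex $3$ lies strictly over $152$.

\begin{lemma}
\label{good}
Good heights exist, and they can be chosen continuously.
\end{lemma}

\startproof
Take $z_0=z_1=z_6=0$ and
$(z_2,z_3,z_4,z_5)=(-r,-\epsilon^2,-\epsilon,-1)$.
First let $\epsilon=0$. Going from $p_2$ to $p_4$, we cross $56$ and then
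$15$. Choose $r$ so that the lifted edge $24$ meets the plane $156$ between
these crossings. Then $r>0$. Vertex $4$ is above that plane, so $24$ passes
under $56$ and over $15$. Now $2$ is under the plane $456$, and so are $0$
and $1$. Hence $56$ passes over $02$ and $12$. At every other crossing which
involves $2$ or $5$, these vertices occur only in the right edge, so the
crossing is correct. Also $3$ lies over $152$.

All this persists for small $\epsilon>0$. The five remaining crossings are
$16$ over $03,04$, then $13$ over $04,46$, and $03$ over $46$. They hold
because $z_4\ll z_3<0$.

Goodness is given by strict linear inequalities with continuous coefficients,
so a partition of unity gives a continuous choice.
\endproof

\begin{lemma}
\label{core}
With good heights the core is embedded, and no point of it lies directly
above any of the edges $16,62,25,53,34,41$.
\end{lemma}

\startproof
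Take two triangles in different layers. Their difference in height is affine on
the intersection of their projections. Each extreme point of this convex set
is a common vertex, a crossing from (\ref{cross}), or the point $p_3$ in $152$.
The difference is zero in the first case and favors the higher layer in the
other two. So the triangles meet only in their common face.
The six listed edges never occur on the right in (\ref{cross}), so the same
argument applied to an edge and a triangle gives the second claim.
\endproof

\begin{lemma}
\label{apex}
With good heights and any $p_7$, the lift of $\T_8$ is embedded once $z_7$ is
large enough. The required size is locally uniform in the other data.
\end{lemma}

\startproof
By Lemmas \ref{disjoint} and \ref{core}, we need only compare a core simplex
$\sigma'$ with the cone from $7$ over a simplex $\sigma$ of its link, where
$\sigma$ and $\sigma'$ have no common vertex. The link consists of the six edges
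in Lemma \ref{core}. Fix a horizontal slab containing the core in its interior. As
$z_7\to\infty$, the part of the cone in the slab converges, locally uniformly
in the data, to the set of points on or directly above $\sigma$. This compact
set misses $\sigma'$.
\endproof

\section{One Family}
\label{family}

\begin{lemma}
\label{reg}
For admissible parameters, the solution $(w,p,0)$ is regular.
\end{lemma}

\startproof
Let $\omega$ be a stress. We eliminate the edges in turn.

At vertex $0$, the functionals $h$ and $\beta$ vanish on $01$ and $02$. The edges
$03$ and $04$ have different values of $B$, since $b+x=2c>0$. So
$\omega_{03}=\omega_{04}=0$, and then $\omega_{01}=\omega_{02}=0$. Applying
$h$ at vertices $1$ and $2$ now gives $\omega_{13}=\omega_{24}=0$.

The edges left at vertex $3$ are $36,35,37,34$. By (\ref{AB}), each is a
multiple of $(1,A)\otimes(1,B)$. Two values of $B$ occur, each with two different
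values of $A$. So the four vectors are independent and carry no stress. At
vertex $6$, the functionals $h$ and $\alpha$ vanish on the back edges, and
the values of $A$ for $46$ and $56$ differ by $1-2l$. So
$\omega_{46}=\omega_{56}=0$. This disposes of the inner edges.

The functional $\alpha$ vanishes on the back edges, which include $17$ and $25$.
Applying it at $7$ gives $\omega_{47}=0$. Only two edges are left at $4$, so
$\omega_{14}=\omega_{45}=0$. Applying $\alpha$ at $5$ and then at $1$ gives
$\omega_{15}=\omega_{12}=0$. What remains is the triangulated pentagon formed by
the back triangles. A triangulated polygon without interior vertices has no
stress, as one sees by removing vertices of degree two.
\endproof

\noindent{\bf Proof of the One Family Theorem:\/}
For $\zeta\in\Delta-\{\rho\}$, take the solution $(w,p,0)$ given by
(\ref{section}). By Lemmas \ref{good} and \ref{apex} there are continuous heights
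$z^*(\zeta)$ for which $(p,z^*)$ is embedded. By Lemmas \ref{reg} and
\ref{correct} there are solutions $(w(\zeta,t),p(\zeta,t),tz^*)$, defined and
continuous near $t=0$, which start at $(w,p,0)$.

For $t>0$, rescaling the heights turns such a solution into
$(p(\zeta,t),z^*)$, which is embedded when $t$ is small. So each $\zeta$ has a
neighborhood on which all small $t>0$ give origami tori. A partition of unity
provides a continuous $t(\zeta)>0$ which works everywhere. We may take it so
small that no vertex moves by more than $1/2-x$. Since the flattened torus is
continuous on all of $\Delta$, the family then extends to $\rho$.
\endproof

\section{The Hexagonal Point}
\label{hex}

\subsection{Doubling an Edge}

Replace the triangles $356$ and $465$ by $3\ul4'6$ and $3\,\ul5'\ul4'$. We get a
cell decomposition $\T_*$ of the torus in which $3$ and $4$ are joined both by
the old edge $34$ and by a new edge $34^*$. Putting a vertex on $34^*$ and
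joining it to $5$ and $6$ gives $\T_9$.

The admissible flattened tori are also solutions for $\T_*$. The new edge
has the form (\ref{AB}) with
\[
(A,B)=(1/\mu-b,\ b),
\]
and the orientation argument of Lemma \ref{sol} applies to the two new triangles.

Identifying $34$ with $34^*$ gives a simplicial complex. Call a lift of $\T_*$
{\it almost embedded\/} if it embeds this complex, with $0$ and $7$ strictly above
the plane $346$ and $5$ strictly below it. The gain from $\T_*$ is that vertex
$5$ can now be sent far down.

\begin{lemma}
\label{two}
Let $p_0,\ldots,p_6$ be in standard position, with good heights at
$0,1,2,3,4,6$. Let $I$ be a closed initial part of the segment from $p_5$ to $p_7$
which misses the line $23$. Suppose the edge $57$ has height $0$ over a point
$q\in I$. If $z_7$ and $-z_5$ are large enough, the lift is almost embedded. The
required size is uniform in $q$ and locally uniform in the other data.
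\end{lemma}

\startproof
The seven triangles without $5$ or $7$ form a new core, which projects to the
convex hexagon $2,6,0,1,4,3$. Put $346$ in the layer of $356$ and $465$. The proof
of Lemma \ref{core} shows that the new core is embedded, that none of it lies
above $16,62,34,41$, and that none of it lies below $12,34,41$.

We argue in a slab as in Lemma \ref{apex}. Simplices containing $7$ but not $5$
converge to the sets above the first four edges and their endpoints. Simplices
containing $5$ but not $7$ converge to the sets below the last three edges and
their endpoints. Such limits miss each other and the core simplices whenever
there is no common vertex. Outside the slab, the first kind is above and the second
is below. The simplices $57$, $257$, $375$ approach the vertical sets through $q$,
$p_2q$, $p_3q$. The line $23$ separates $q$ from the hexagon, so these meet the
core only over $p_2$ or $p_3$ respectively, where the core has just that vertex.
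Now apply Lemma \ref{disjoint}.

Finally, $0$ is above the plane $346$ because $03$ passes over $46$.
\endproof

\subsection{Two Deformations}

For $\zeta$ near $\rho$ and $l$ near $0$, let $\Psi(\zeta,l)$ be the flattened
torus with this value of $l$, and with $d$ and $\lambda$ the functions of $\zeta$
in (\ref{section}). Let $n$ be the back vector with
\[
(\alpha,\beta,h,g)=(0,1,0,-b).
\]
When $l=0$ we have $v_{75}=n$. In this case we may add $\theta n$ to $(w_7,p_7)$,
for $0<\theta<1$, sliding vertex $7$ along the edge from $4$ to $5$. This only
subdivides the back polygon and the triangle $375$, so it gives a solution.

\begin{lemma}
\label{reg2}
The following have no nonzero stress on $\T_*$:
\begin{enumerate}
\item the admissible flattened tori;
\item $\Psi(\zeta,0)$ with vertex $7$ slid by $\theta n$, where $0<\theta<1$;
\item $\Psi(\zeta,0)$ with the edges $17,37,47$ deleted and with $4$ and $7$
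treated as one vertex.
\end{enumerate}
This includes the case $k=u$ in the last two.
\end{lemma}

\startproof
As in Lemma \ref{reg}, the stress vanishes at vertex $0$ and on $13$ and $24$.
Applying $h$ and $\alpha$ at $6$ eliminates $36$ and $46$, which have different
values of $A$. In Case 1, the edges $34^*,35,37,34$ are independent, and we finish
as before.

In Case 2, applying $h$ at $7$ eliminates $37$. In Cases 2 and 3, the edges
$34^*,35,34$ are independent, so they are eliminated too. The only edges left which
are not back vectors are $45,15,12$. Applying $\alpha$ at $4,5,1$ removes them in
turn, and a triangulated polygon remains.
\endproof

The first deformation turns the short edge $47$ through space, taking us from
Case 1 to Case 2.

\begin{lemma}[Turning]
\label{turn}
For $\zeta$ near $\rho$ and small $l,\theta\ge0$, not both zero, there is a
continuous family of regular solutions for $\T_*$ with $z_7=\sqrt{2l\theta}$ and
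all other heights $0$. Vertices $0,\ldots,6$ are within $O(l\theta)$ of their
positions in $\Psi(\zeta,l)$. For $\theta=0$ the solution is $\Psi(\zeta,l)$, and
for $l=0$ it is $\Psi(\zeta,0)$ with $7$ slid by $\theta n$.
\end{lemma}

\startproof
Let $\Pi$ be the orthogonal complement of $v_{14}$ and $v_{34}$ for
$\langle\,,\rangle$. At $\Psi(\zeta,0)$, this plane contains $n$ and the limit
$n_0$ of $v_{47}/l$, which is a front vector with $\xi=1$. Both are null and
$\langle n_0,n\rangle=1$. So, for all nearby positions of vertices $0,\ldots,6$,
the plane $\Pi$ is nondegenerate and has a smoothly varying null basis $N_0,N$
near $n_0,n$, normalized by $\xi(N_0)=1$ and $\langle N_0,N\rangle=1$. Put
\[
(w_7,p_7)=(w_4,p_4)+lN_0+\theta N,\qquad z_7=\sqrt{2l\theta}.
\]
Then the equation for $47$ holds, and those for $17$ and $37$ become the same as
those for $14$ and $34$.

We are left with $21$ equations in the first seven vertices, smooth in
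$\zeta,l,\theta$. At $l=\theta=0$ their differential is onto, by Case 3 of Lemma
\ref{reg2}. The first seven vertices of $\Psi(\zeta,l)$ solve them if $l=0$ or
$\theta=0$, so in general they solve them up to $O(l\theta)$. Apply the Correction
Lemma.

The signed areas of the $w$-triangles $174$ and $347$ are linear in $(l,\theta)$.
At $\Psi(\rho,0)$, the coefficients for $174$ are positive because $14$ points
straight up. For $347$ they are $\mu(y^2+(1/\mu-b)^2)/(4y)$ and $\mu R/(8y)$.
The other triangles stay positive by continuity.

For regularity, move the first seven vertices and let $7$ follow by the formula
above. This varies the $21$ equations freely, and it preserves the equation for
$47$ and the differences $17-14$ and $37-34$. Moving $7$ alone varies those three
freely, because $v_{47}\in\Pi$ is independent of $v_{14}$ and $v_{34}$.
\endproof

The second deformation lowers vertex $5$. It increases $x$ while keeping $k>u$.

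\begin{lemma}[Dropping]
\label{drop}
Fix $\theta\in(0,1)$. For $\zeta$ near $\rho$ and small $m\ge0$, there is a
continuous family of regular solutions for $\T_*$ of modulus $\zeta$, with
$z_5\le0$ and all other heights $0$, such that
\[
p_0-p_6=(1/2-x+m)\,[1,0].
\]
For $m=0$ the solution is $\Psi(\zeta,0)$ with $7$ slid by $\theta n$.
\end{lemma}

\startproof
Start with the flattened torus with parameters
$(x-2m,\,y,\,d(\zeta),\,m,\,\lambda(\zeta))$. It has $k-u=1/2-x+m$. Add $(2m,0)$
to both $w_4$ and $\tau$. Now the modulus is $\zeta$, and $w_4-\tau$ has not moved,
so the inner edges at $4$ are unchanged. The edge $14$ has become a back vector.
Put $(w_7,p_7)=(w_4,p_4)+\theta n$. Then $47,17,27,67$ are back vectors. Also
$v_{37}=v_{34}+\theta n$ is null, because $34$ has $A=-b$.

It remains to solve
\[
\langle v_{5j},v_{5j}\rangle=\nu,\qquad j=1,2,3,4,7,
\]
for $w_5$, $p_5$ and $\nu=z_5^2$. At $m=0$ the old vertex $5$ solves this with
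$\nu=0$. There the five vectors $(v_{5j},1)$ are independent: $h$ singles out
$j=3$, then $\beta$ singles out $j=7$, and $p_1,p_2,p_4$ are not collinear. So
there is a solution smooth in $m$, and we need $\nu\ge0$.

At $m=0$ the edges $25$ and $14$ both point straight up. Hence
\[
v_{52}+\kappa v_{54}-\kappa v_{51}=0\quad\text{for some }\kappa>0.
\]
Differentiate the same combination of the three equations at $m=0$. The motion of
vertex $5$ cancels. Vertices $1$ and $2$ contribute nothing, since $w=p$ there for
all $m$. Since $w_4=p_4+(2m,0)$, vertex $4$ contributes
$4\kappa\,e\cdot(p_4-p_5)=2\kappa$. Thus $\nu'(0)=2\kappa>0$, and we may put
$z_5=-\sqrt\nu$.

Positivity of the triangles and regularity follow by continuity from Case 2 of
Lemma \ref{reg2} at $\zeta=\rho$.
\endproof

\subsection{The Detour}

\begin{lemma}
\label{almost}
There is a continuous family of almost embedded regular solutions for $\T_*$
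over all of $\Delta$.
\end{lemma}

\startproof
Fix $\theta_0<1$ so close to $1$ that, when we slide $7$ by $\theta_0n$ in
$\Psi(\rho,0)$, the segment $p_5p_7$ misses the line $23$. Let $s=1/2-x$ and let
$\delta>0$ be small. The part of $\Delta$ where $s\le4\delta$ shrinks to $\rho$ as
$\delta\to0$. For $s\ge4\delta$ use the flattened tori (\ref{section}). As $s$
decreases further, interpolate linearly through four stages.
\begin{enumerate}
\item For $3\delta\le s\le4\delta$, use $\Psi(\zeta,l)$, with $l$ going from its
value in (\ref{section}) to $\delta^2$.
\item For $2\delta\le s\le3\delta$, use the Turning Lemma, with $(l,\theta)$ going
from $(\delta^2,0)$ to $(0,\delta^2)$.
\item For $\delta\le s\le2\delta$, slide $7$ in $\Psi(\zeta,0)$, with $\theta$
going from $\delta^2$ to $\theta_0$.
\item For $0\le s\le\delta$, use the Dropping Lemma with $\theta=\theta_0$ and
$m=\delta-s$.
\end{enumerate}
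This gives a continuous family of regular solutions $(w,p,z)$. In all four stages
$p_0-p_6$ is a multiple of $[1,0]$, by a factor of at least $\delta$, up to an error
$O(\delta^4)$. This makes the hexagon strictly convex at $6$ and $0$. The other
conditions for standard position are open and hold at $\Psi(\rho,0)$. So
$p_0,\ldots,p_6$ are in standard position throughout.

Choose continuous heights $z^*$ which are good at $0,1,2,3,4,6$, and put
$z_5^*=-Z$ and $z_7^*=Z'$. Here $Z$ and $Z'/Z$ are large continuous functions of
$\zeta$. The Correction Lemma gives regular solutions with heights $z+tz^*$ for
small $t>0$. Divide these heights by $t$. The six core heights become the good
ones, and the other two satisfy $z_7\ge Z'$ and $z_5\le-Z$.

Outside Stage 4, the rescaled $z_5$ equals $-Z$. So the edge $57$ has height $0$
within the fraction $Z/(Z+Z')$ of its length from $5$. In and near Stage 4, the whole
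segment $p_5p_7$ misses the line $23$. Either way Lemma \ref{two} applies for all
small $t$, locally uniformly in $\zeta$. Choose $t(\zeta)$ as in \S\ref{family}.
\endproof

\subsection{Completing the Proof}

It remains to separate the two copies of $34$ in the family from Lemma
\ref{almost}. Put a new vertex $8$ at the midpoint of $34^*$. This gives solutions
for $\T_9$.

We claim that the differential of their edge equations, with respect to $(w,p,z)$, is
onto. Consider a linear relation among its rows. In space, the edges $83,85,86$ are
independent, since $5$ is off the plane $346$, while $84$ is opposite to $83$. So the
relation vanishes on $85$ and $86$ and has equal values on $83$ and $84$. It therefore
gives a stress on $\T_*$, and it is zero by regularity.

For $j=5,6$, let $n_j\in\R^3$ be the unit vector perpendicular to the edge $34$ which
points into the triangle $34j$. Let $f$ be the unit vector which is perpendicular to
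both the edge and $n_5+n_6$, and which points to the lower side of the plane $346$.
It exists, and it is continuous in $\zeta$, because $n_5\ne\pm n_6$. Move vertex $8$
in space by $\epsilon f$. Move $w_8$ perpendicularly to $34^*$, by the signed distance
$\epsilon\,f\cdot n_6$ towards the triangle $346$. Since $f\cdot n_5=-f\cdot n_6$, all
the edge equations hold up to $O(\epsilon^2)$. The Correction Lemma restores them
by a motion of size $O(\epsilon^2)$. So, for small $\epsilon>0$, vertex $8$ lies
strictly below the plane $346$.

Now we use Lemma \ref{disjoint}. At $\epsilon=0$, two simplices without a common
vertex can only meet along the interior of the segment $34$. One of them is then
$34$, $043$ or $347$, and the other is $8$, $85$ or $86$. For small $\epsilon>0$,
those in the first group lie on or above the plane $346$ and touch it only along
$34$. Those in the second group lie strictly below it, apart from the vertex $6$,
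which is not on $34$. So the torus is embedded. This is locally uniform in $\zeta$,
and a continuous choice of $\epsilon(\zeta)$ finishes the proof of the Nine Vertex
Theorem.
\endproof

\section{References}

\setlength{\parskip}{0.6\baselineskip}

\noindent
[{\bf BZ\/}] Y. D. Burago and V. A. Zalgaller, {\it Isometric piecewise-linear
embeddings of two-dimensional manifolds with a polyhedral metric into $\R^3$\/},
Algebra i Analiz {\bf 7\/}(3), pp 76--95 (1995)

\noindent
[{\bf DLST\/}] P. G. Doyle, F. Lander, R. E. Schwartz and S. Trettel,
{\it A Universal $8$-Vertex Origami Torus Triangulation\/}, arXiv:2611.21909 (2026)

\noindent
[{\bf DO\/}] E. D. Demaine and J. O'Rourke, {\it Geometric Folding Algorithms\/},
Cambridge University Press (2007)

\noindent
[{\bf DS\/}] P. G. Doyle and R. E. Schwartz, {\it Collapsibility and Near
Universality for Vertex Minimal Paper Tori\/}, arXiv:2510.12623 (2025)

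\noindent
[{\bf G\/}] H. Gluck, {\it Almost all simply connected closed surfaces are rigid\/},
in Geometric Topology, Lecture Notes in Mathematics {\bf 438\/}, Springer (1975)

\noindent
[{\bf L\/}] F. Lander, {\it The Two Most Symmetric Flat Tori as Eight-Vertex Paper
Tori\/}, arXiv:2609.10703 (2026)

\noindent
[{\bf LT\/}] F. Lazarus and F. Tallerie, {\it A Universal Triangulation for Flat
Tori\/}, Discrete and Computational Geometry {\bf 71\/}, pp 278--307 (2024)

\noindent
[{\bf S\/}] R. E. Schwartz, {\it Vertex-Minimal Paper Tori\/},
arXiv:2507.14998 (2025)

\end{document}
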